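# The fibers of the p-adic Jaynes–Cummings model by one substitution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Crespo and Pelayo determined the critical points and fibers of the $p$-adic Jaynes–Cummings model, and its image for odd $p$. We give a short proof of their two main theorems. One affine substitution gives a polynomial parametrization of the fibers over the critical curve, valid for all primes at once. It also shows that for $p=2$ every rank 1 critical fiber is a single circle, which they left open. A final section, independent of the rest, characterizes the image for $p=2$.

## 1. Statements

Let $K=\mathbb Q_p$. For $w=(u,v)\in K^2$ write $q(w)=w\cdot w=u^2+v^2$ and $w^\perp=(-v,u)$. The phase space is
$$M=\mathrm S^2_p\times K^2=\{(\zeta,z,w):q(\zeta)+z^2=1\},\qquad \zeta=(x,y),\quad w=(u,v).$$
Its symplectic form is $\omega=d\theta\wedge dz+du\wedge dv$. The first summand is the area form $(A,B)\mapsto-S\cdot(A\times B)$ at the point $S=(x,y,z)$ of the sphere. The model is the map
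$$F=(J,H):M\to K^2,\qquad J=\tfrac12q(w)+z,\qquad H=\tfrac12\,w\cdot\zeta .$$

Let $P_{\pm1}=(0,0,\pm1,0,0)$ be the poles, and let $E=\{e\in K^2:q(e)=-1\}$. For $a\in K^\times$ put
$$r_a=a^{-2}-a^2,\qquad C_a=\{(aw,-a^2,w):q(w)=r_a\}\subset M .$$
On $C_a$ the map $F$ takes the constant value
$$c_a=\Big(\frac{r_a}2-a^2,\ \frac{ar_a}2\Big)=\Big(\frac{1-3a^4}{2a^2},\ \frac{1-a^4}{2a}\Big).$$

Theorems A and B below contain the two main theorems of Crespo and Pelayo [CP, Theorems 2.1 and 2.3]. We use the numbering of the arXiv version.

**Theorem A (critical points and image).**

1. $F$ is an integrable system: $\{J,H\}=0$, and the critical set has measure zero.
2. $J$ is the momentum map of the Hamiltonian action of $\mathrm S^1_p$ that rotates $\zeta$ and $w$ simultaneously.
3. The points of rank 0 are $P_{\pm1}$. The points of rank 1 are the points of the sets $C_a$ with $w\ne0$.
4. If $p$ is odd, $F$ is surjective.
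5. If $p=2$, the image contains every $(j,h)$ with $\operatorname{ord}j\ge1$ and $\operatorname{ord}h\ge0$. It also contains points of each of the following kinds:
   - $\operatorname{ord}j=0$ and $\operatorname{ord}h\ge-1$;
   - $\operatorname{ord}j<0$ is even and $\operatorname{ord}h=\frac12\operatorname{ord}j-1$;
   - $\operatorname{ord}j<0$ is odd and $\operatorname{ord}h\ge\frac12(\operatorname{ord}j-1)$.

A *surface* means a 2-dimensional analytic submanifold of $M$, possibly empty. We call a fiber $N$ *singular at $m$* if regular points of $F$ in $N$ accumulate at $m$, and $N$ is not an analytic submanifold near $m$.

**Theorem B (fibers).** Let $N=F^{-1}(j,h)$, and let $\Sigma$ be the set of critical points of $F$ in $N$. Then $N\setminus\Sigma$ is a surface, and the following hold.

1. Let $(j,h)=c_a$, where $1-a^4$ is a nonzero sum of two squares. Then $\Sigma=C_a$, which is a 1-dimensional submanifold isomorphic to $\mathrm S^1_p$.
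   - (a) If $-3a^4-1$ is not a square in $K$, then $C_a$ is open and closed in $N$, and $N\setminus C_a\cong E\times K$.
   - (b) If $-3a^4-1$ is a square in $K$, possibly zero, then $N$ is singular at every point of $C_a$.
2. If $p\not\equiv1\pmod4$ and $(j,h)=(-1,0)$, then $\Sigma=\{P_{-1}\}$. This point is isolated in $N$, and $N\setminus\Sigma\cong E\times K$.
3. If $p\not\equiv1\pmod 4$ and $(j,h)=(1,0)$, then $\Sigma=\{P_1\}$, and $N$ is singular at $P_1$.
4. If $p\equiv1\pmod4$ and $(j,h)=(\pm1,0)$, then $\Sigma$ is the union of four lines
$$L_j=\{(aw,j,w):a^2=-j,\ w=(u,\pm\mathrm iu),\ u\in K\},\qquad \mathrm i^2=-1,$$
and $N$ is singular at every point of $L_j$.
5. For all other $(j,h)$, the set $\Sigma$ is empty.

The surface $E\times K$ is empty exactly when $p=2$.

**Two points of wording.** The statement in [CP] says "square modulo $p$", while its proof and its Table 1 use "square in $\mathbb Q_p$". The two agree when $p$ is odd and $-3a^4-1$ is a unit. In general the second is the correct condition. For example, $p=7$ and $a=2$ give $-49$, which is a square modulo 7 but falls under case 1(a).

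Also, "odd" and "even" are interchanged in [CP, Theorem 2.1(3b)], which makes $\operatorname{ord}h$ a half-integer. Theorem A(5) uses the parities of [CP, Proposition 6.17].

### Previous work

The real model was analyzed by Pelayo and Vũ Ngọc [PV] and by Babelon and Douçot [BD]. The only earlier proof of the $p$-adic theorems that I know is in [CP]. The later papers [CP2, CP3] concern local normal forms.

The proof in [CP] first studies $p$-adic circles and the spin system. It then projects each fiber to the cubic $b^2=2(j-z)(1-z^2)-4h^2$, and must decide which points of the cubic lift and what lies above them. For this it sorts the values of $z$ into three or four arithmetic classes and compares a "potential" with $\operatorname{ord}h$. The cases $p\equiv1$, $p\equiv3\pmod4$ and $p=2$ are treated in separate theorems.

### What is new

We parametrize the fiber itself (Section 4), so there is no lifting problem. The proof of Theorem B uses no case analysis by valuation and no description of the sums of two squares in $K$. The statements about the image are proved by writing down preimages. We also obtain four further results.

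- The surface in B(1a) and B(2) is identified as $E\times K$.
- For $p=2$, every fiber over a rank 1 critical value is just the circle $C_a$. This is left open in [CP] after Theorem 6.19.
- The case $3a^4+1=0$ is covered. It occurs in $\mathbb Q_7$, by Hensel's lemma at $a\equiv2$, and the second derivative test used in [CP, Corollary 6.9] does not apply to it.
- Theorem C characterizes the image for $p=2$, which is left open in [CP, Remark 2.2].

Our substitution comes from the vector $(\zeta-\lambda w,\ z+\lambda^2)$. Up to normalization this is the Lax matrix of the model, which [BD] evaluates at double roots of the spectral polynomial to study the real critical strata. The surface $D$ in Section 5.3 is the $p$-adic version of a sheet of the pinched torus in [PV]. The computation of critical points in Section 3 is the standard one.

## 2. Background

We use Hensel's lemma and the inverse function theorem over $K$ [S2, Part II, Chapter III]. The latter has the usual consequences: a level set is a submanifold near a regular point, an immersion is locally injective, and a submanifold of full dimension is open. We also use three elementary facts (see [S1, Chapter II] for the first two).

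**(F1)** Elements close to 1 are squares. For $p=2$ this holds on all of $1+8\mathbb Z_2$. Hence the non-squares form an open subset of $K$.

**(F2)** The element $-1$ is a square if and only if $p\equiv1\pmod4$. For all other $p$, therefore, $q(w)=0$ implies $w=0$.

**(F3)** The set $E$ is nonempty if and only if $p$ is odd.

To see (F3) for odd $p$, note that the subsets $\{x^2\}$ and $\{-1-y^2\}$ of $\mathbb F_p$ each have $(p+1)/2$ elements. So they meet, and the resulting solution lifts by Hensel's lemma. For $p=2$, the form $x^2+y^2+z^2$ has no primitive zero modulo 4.

Finally, $q(\alpha w+\beta w^\perp)=(\alpha^2+\beta^2)q(w)$. If $q(w)\neq0$, then $w,w^\perp$ is an orthogonal basis of $K^2$. In particular,
$$q(w)\ne0,\quad w\cdot\xi=0,\quad q(\xi)=0\quad\Longrightarrow\quad\xi=0.\tag{1}$$

## 3. Proof of Theorem A

**Parts 1–3.** The equation $\iota(X_f)\omega=df$ gives $X_f=(S\times\nabla_Sf,\ \partial_vf,\ -\partial_uf)$. In the coordinates $(\zeta,z,w)$ we get
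$$X_J=(-\zeta^\perp,\ 0,\ -w^\perp),\qquad 2X_H=(zw^\perp,\ w\cdot\zeta^\perp,\ -\zeta^\perp).$$
Thus $X_J$ generates the simultaneous rotation, oriented clockwise as in [CP]. This action preserves $\omega$, $J$ and $H$. Hence $J$ is its momentum map, and $\{J,H\}=0$.

The field $X_J$ vanishes exactly at the poles, and $X_H$ vanishes there too. Any other point is critical, of rank 1, exactly when $2X_H=aX_J$ for some $a\in K$. This says that $\zeta=aw$, $w\ne0$ and $z=-a^2$. The equation of the sphere then reads $a^2q(w)+a^4=1$, that is, $a\ne0$ and $q(w)=r_a$.

For fixed $S$ with $\zeta\neq0$, the critical $w$ lie on the line $K\zeta$. So the critical set has measure zero by Fubini's theorem.

**Part 4.** Fix $(j,h)$ and choose $e\in E$. For $T\in K^\times$ and $\beta\in K$ put
$$w=Te,\qquad z=j+\frac{T^2}2,\qquad \zeta=-\frac{2h}T\,e+\beta e^\perp .$$
Then $J=j$ and $H=h$. The point lies in $M$ if $\beta^2=z^2-1-4h^2/T^2$. The ratio of the right side to $z^2$ tends to 1 as $|T|_p\to\infty$. By (F1), a suitable $\beta$ exists when $|T|_p$ is large.

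**Part 5.** Let $j\in2\mathbb Z_2$ and $h\in\mathbb Z_2$. The polynomial $(j-z)(1-2z^2)-2h^2$ reduces to $z$ modulo 2, so it has a root $z\in2\mathbb Z_2$. By (F1), $1-2z^2=x^2$ for some unit $x$. The point $(x,z,z,2h/x,0)$ lies in $M$ and maps to $(j,h)$.

Points of the three remaining kinds are given, for $k\ge0$, by
$$F(1,0,0,2^{-k},2^{-k})=(2^{-2k},2^{-k-1}),\qquad F(1,0,0,2^{-k},0)=(2^{-2k-1},2^{-k-1}).\qquad\square$$

## 4. The substitution

Fix $a\in K^\times$ and let $N=F^{-1}(c_a)$. Put
$$r=r_a,\qquad d=-r-4a^2=\frac{-3a^4-1}{a^2}.$$
We use the coordinates $(\xi,s,w)$ on $K^5$, where
$$\xi=\zeta-aw,\qquad s=z+a^2 .$$
In these coordinates $N$ is defined by
$$q(w)=r-2s,\qquad w\cdot\xi=2as,\qquad q(\xi)=-s^2.\tag{2}$$
Indeed, the first two equations together say that $(J,H)=c_a$. Given these two,
$$q(\zeta)+z^2=q(\xi)+4a^2s+a^2(r-2s)+(s-a^2)^2=q(\xi)+s^2+1,$$
so the third is the equation of the sphere.

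Let $Z=N\cap\{s=0\}$. For $t\in K$ define a linear map of $K^2$ by $R_te=-2ae+te^\perp$. Its determinant is $4a^2+t^2$, and it multiplies $q$ by this number.

**Lemma.**

(i) The formula
$$\Phi(e,t)=(se,\ s,\ R_te),\qquad s=\tfrac12(t^2-d),$$
maps $E\times K$ into $N$. It restricts to an analytic isomorphism from $E\times\{t:t^2\ne d\}$ onto $N\setminus Z$.

(ii) If $r\neq0$ or $p\not\equiv1\pmod4$, then $Z=C_a=\Sigma$.

*Proof.* (i) For $e\in E$ we have $R_te\cdot e=2a$ and $q(R_te)=-4a^2-t^2=r-2s$. So $\Phi(e,t)$ satisfies (2).

Conversely, take a solution of (2) with $s\ne0$, and put $e=\xi/s$. The third equation says that $e\in E$. The second says that $w\cdot e=2a$, so $w=R_te$ with $t=-w\cdot e^\perp$. The first then says that $2s=t^2-d$. These formulas for $e$ and $t$ give the analytic inverse.

(ii) On $Z$ we have $q(w)=r$ and $w\cdot\xi=q(\xi)=0$. So $\xi=0$, by (1) or by (F2). Thus $Z=C_a$, and $C_a\subset\Sigma$ by Theorem A(3).

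It remains to show that $s=0$ on $\Sigma$. At a pole this follows from $w\cdot\xi=2as$. At a point of $C_b\cap N$ we have $\xi=(b-a)w$ and $s=a^2-b^2$. Hence
$$0=q(\xi)+s^2=2a(b-a)s+s^2=-s(a-b)^2 .$$
So $s=0$ or $a=b$, and in the second case also $s=0$. $\square$

**Corollary.** If $p=2$, then $F^{-1}(c_a)=C_a$ for every $a\in K^\times$.

*Proof.* By (F3) the set $E$ is empty, so $N=Z=C_a$. $\square$

## 5. Proof of Theorem B

The set $N\setminus\Sigma$ is a surface because $F$ is a submersion at its points. By Theorem A(3), the critical values are $(\pm1,0)$ and the $c_a$ with $C_a\neq\varnothing$. The set $C_a$ is nonempty exactly when $1-a^4=a^2r_a$ is a sum of two squares. If $a^4=1$, then $c_a=(\pm1,0)$. This proves part 5.

In part 1 we have $r\neq0$, so $\Sigma=C_a$ by the Lemma. Choose $w_0$ with $q(w_0)=r$. The linear isomorphism $(\alpha,\beta)\mapsto\alpha w_0+\beta w_0^\perp$ carries $\mathrm S^1_p$ onto $\{w:q(w)=r\}\cong C_a$.

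### 5.1. Parts 1(a) and 2

For part 2 take $a=1$. Then $c_a=(-1,0)$, $d=-4$, and $C_a=\{P_{-1}\}$ by (F2).

In both parts $d$ is a non-square. So the Lemma gives $\Sigma=C_a$ and $N\setminus C_a\cong E\times K$. By (F1), $|t^2-d|_p$ is bounded away from zero for $t\in K$. Hence $|s|_p$ is bounded away from zero on $N\setminus C_a$, while $s=0$ on $C_a$. Therefore $C_a$ is open and closed in $N$.

### 5.2. Part 1(b)

Let $d=t_0^2$. Take $m\in C_a$, with coordinates $(\xi,s,w)=(0,0,w_0)$, so that $q(w_0)=r\ne0$. Let $\pi:N\to K^2$ be the projection to $w$.

*The map $\pi$ is not injective near $m$.* Since $4a^2+t_0^2=-r\neq0$, the maps $R_{\pm t}$ are invertible for $t$ near $t_0$. Also $e=R_{t_0}^{-1}w_0$ lies in $E$. The two points
$$\Phi(e,t)\qquad\text{and}\qquad\Phi(R_{-t}^{-1}R_te,\,-t)$$
have the same image $R_te$ under $\pi$, and both tend to $m$ as $t\to t_0$. By the Lemma they are distinct regular points whenever $t\neq0,\pm t_0$. In particular, regular points accumulate at $m$.

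*If $N$ were a submanifold near $m$, then $\pi$ would be injective near $m$.* In that case every tangent vector $(\xi',s',w')$ at $m$ is the velocity of an analytic curve in $N$. Substitute this curve in (2). The linear terms of the first two equations and the quadratic term of the third give
$$w_0\cdot w'=-s',\qquad w_0\cdot\xi'=2as',\qquad q(\xi')=-s'^2 .$$
If $w'=0$, then $s'=0$, and then $\xi'=0$ by (1). So $\pi$ is an immersion at $m$, and hence locally injective.

Therefore $N$ is singular at $m$.

### 5.3. Parts 3 and 4

We return to the coordinates $(\zeta,z,w)$. For $j=\pm1$ we have $c_a=(j,0)$ exactly when $a^2=-j$, and then $r_a=0$. Theorem A(3) and (F2) give $\Sigma=\{P_1\}$ in part 3 and $\Sigma=L_j$ in part 4.

The vector $w=(u,\pm\mathrm iu)$ satisfies $w=\pm\mathrm iw^\perp$. So in both parts each $m\in\Sigma$ can be written as
$$m=(\tau_0w_0^\perp,\ j,\ w_0),\qquad \tau_0^2=j,\quad q(w_0)=0 .$$
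For $w$ near $w_0$, let $\tau(w)$ be the analytic square root of $j-q(w)/4$ with $\tau(w_0)=\tau_0$. Consider the graph
$$D=\{(\tau(w)w^\perp,\ j-q(w)/2,\ w):w\text{ near }w_0\}.$$
On it $J=j$ and $H=0$. It lies in $M$ because $q\,(j-q/4)+(j-q/2)^2=j^2=1$, where $q=q(w)$. So $D$ is a surface in $N$ through $m$. The points of $D$ with $q(w)\ne0$ are regular, and they accumulate at $m$.

There is a second surface $D'\subset N$ through $m$ that contains none of these points.

- If $w_0=0$, replace $\tau$ by $-\tau$ in the definition of $D$.
- If $w_0\neq0$, take the plane $\{(\alpha w_0,\ j,\ \beta w_0):\alpha,\beta\in K\}$.

Suppose $N$ were a submanifold near $m$. It would have dimension 2, since regular points accumulate at $m$. So it would coincide with $D'$ near $m$. This is impossible, because points of $D\setminus D'$ accumulate at $m$. Hence $N$ is singular at $m$. $\square$

This completes the proof of both main theorems of [CP].

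## 6. Complement: the whole image for p = 2

Nothing above depends on this section. The regions in Theorem A(5) do not exhaust the image. For example, $F(0,0,1,\frac12,\frac12)=(\frac54,0)$, which also shows that the necessary condition in [CP, Proposition 6.15(3)] fails. The exact condition is as follows.

**Theorem C.** Let $p=2$. A point $(j,h)$ lies in the image of $F$ if and only if, for
$$Q(\lambda)=\lambda^4+2j\lambda^2-4h\lambda+1,$$
there is no $\lambda\in\mathbb Q_2$ such that $-Q(\lambda)$ is a nonzero square.

We use four classical results.

- The sum of four squares has no nontrivial zero over $\mathbb Q_2$, as one checks modulo 8. So the quaternion algebra $(-1,-1)$ is the element of order 2 in $\operatorname{Br}(\mathbb Q_2)\cong\mathbb Q/\mathbb Z$.
- A quadratic field extension that splits a quaternion algebra embeds in it [La, Chapter III, §4].
- (Roquette [R], Lichtenbaum [Li].) Let $Y$ be a smooth, projective, geometrically integral curve over a $p$-adic field $K$. The order of the kernel of $\operatorname{Br}K\to\operatorname{Br}K(Y)$ is the index of $Y$, that is, the least positive degree of a divisor on $Y$.
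- (Cassels [Ca].) A polynomial that is a sum of $n$ squares in $K(\lambda)$ is a sum of $n$ squares in $K[\lambda]$.

*Proof.* Comparing coefficients shows that a point $(\zeta,z,w)\in K^5$ lies in $F^{-1}(j,h)$ if and only if
$$Q(\lambda)=q(\zeta-\lambda w)+(z+\lambda^2)^2\quad\text{in }K[\lambda].\tag{3}$$
If (3) holds, every value of $Q$ is a sum of three squares. Its negative is then not a nonzero square.

Conversely, assume the condition on $Q$. We first show that $Q$ is a sum of three squares in $K[\lambda]$. This is clear if $Q$ is a square. Otherwise $Q$, being monic, is not a square over $\overline K$ either. So the curve $\mu^2=-Q(\lambda)$ is geometrically integral, and its smooth projective model $Y$ has genus at most 1.

If $Y$ had a $K$-point, it would have infinitely many, by the inverse function theorem. One of them would have $\lambda$ finite and $\mu\ne0$, contrary to the assumption. So $Y(K)=\varnothing$. By Riemann–Roch, a divisor of degree 1 on $Y$ would be equivalent to a $K$-point. Since $Y$ is a double cover of the line, its index is therefore 2.

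It follows that $K(Y)=K(\lambda)(\sqrt{-Q})$ splits $(-1,-1)$. So $-Q$ is the square of a pure quaternion over $K(\lambda)$. This means that $Q$ is a sum of three squares in $K(\lambda)$, and hence in $K[\lambda]$.

Now write $Q=V\cdot V$ with $V\in K[\lambda]^3$. Leading terms cannot cancel, so $V=V_0+V_1\lambda+V_2\lambda^2$. The top two coefficients of $Q$ give $V_2\cdot V_2=1$ and $V_1\cdot V_2=0$. After an orthogonal reflection, if needed, we have $V_2=(0,0,1)$. Then $V_1=(-w,0)$ and $V_0=(\zeta,z)$ for some $w,\zeta,z$, and (3) holds. $\square$
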